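\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{ps}{Remark}[section]

\newcommand{\dR}{\mathbb R}
\newcommand{\dZ}{\mathbb Z}
\newcommand{\dC}{\mathbb C}
\newcommand{\dH}{\mathbb H}
\newcommand{\SL}{SL(2,\dR)}
\newcommand{\psl}{PSL(2,\dR)}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}

\title[Density of non-injective representations]
{A short proof of the density of non-injective surface group
representations into $\psl$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Funar and Wolff proved that a representation of a closed surface group into
$\psl$ whose Euler class is not extremal is a limit of non-faithful
representations. We give a short, self-contained proof. We move the image of
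a single generator along an explicit path. A trace identity then forces one
of three elliptic elements to change its angle, and hence to reach finite
order.
\end{abstract}

\maketitle

\section{Introduction}

Fix $g\geq 2$, and write
\[
\Gamma_g=\langle\, a_1,b_1,\ldots,a_g,b_g \mid [a_1,b_1]\cdots[a_g,b_g]\,\rangle,
\qquad [a,b]=aba^{-1}b^{-1},
\]
for the fundamental group of the closed oriented surface $\Sigma_g$ of genus
$g$. We give $R_g=\Hom(\Gamma_g,\psl)$ the topology of convergence on the
generators, and denote by $e:R_g\to\dZ$ the Euler class.

By the work of Milnor, Wood and Goldman \cite{Milnor,Wood,Goldman}, the space
$R_g$ has one connected component $e^{-1}(k)$ for each integer $k$ with
$|k|\leq 2g-2$, and the two extremal components are made of the discrete and
faithful representations. DeBlois and Kent \cite{DBK} showed that faithful
representations are dense in $R_g$ (see also \cite{BGSS}). This note is devoted
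to the following result, which points in the opposite direction.

\begin{theo}[Funar--Wolff \cite{FW}]\label{main}
Let $g\geq 2$ and $|k|<2g-2$. Every representation in $e^{-1}(k)$ is a limit
of non-faithful representations in $e^{-1}(k)$.
\end{theo}

An elliptic element whose angle varies must pass through elements of finite
order. The difficulty is to find an elliptic element whose angle does vary.
Funar and Wolff do this by a global argument. If an irrational angle were
locally constant, it would be constant on all of $e^{-1}(k)$, because this set
lies in one irreducible component of the variety $R_g$. They exclude this by
constructing discrete representations of every Euler class, using presentations
of the lifts of Fuchsian groups to the universal cover of $\psl$.

Later results provide other routes. Glutsyuk \cite[theorem 1.8]{Glu}
approximates dense faithful representations into semisimple groups by
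non-faithful ones, under a hypothesis on the dimension of the character
variety. Wolff \cite{Wolff} shows that a non-elementary, non-discrete
representation into $\psl$ is determined up to conjugacy by its rotation
numbers, and these are constant along a path of faithful representations.
Both results are akin to Sullivan's work \cite{Sullivan} on structurally
stable subgroups of $PSL(2,\dC)$.

Our proof rests on the identity
\begin{equation}\label{identity}
\tr B\cdot\tr Y=\tr(BY)+\tr(BY^{-1}),\qquad B,Y\in\SL,
\end{equation}
which follows from $Y+Y^{-1}=(\tr Y)I$. We deform the representation so that
the trace of one generator $B$ changes, and we pick $Y$ in the image so that
$Y$, $BY$ and $BY^{-1}$ are all elliptic. By \eqref{identity}, their three
traces cannot all stay constant.

Two ideas are borrowed. The deformation is the classical twist along a simple
closed curve (see \cite{Gold86}); it is used in \cite[section 3]{FW} to treat
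the case where $a_1$ and $b_1$ both have elliptic images. The idea of
recovering an arbitrary trace from traces of elliptic elements is in
\cite{Wolff}, which is the closest earlier work. There it is carried out with
the infinitely many powers of an irrational rotation, and combined with the
fact that traces determine a representation. Here three elements suffice, and
only one trace has to be recovered. We need no information on the connected
components, irreducibility, smoothness or dimension of $R_g$, and no
construction of discrete representations.

Section 2 contains two classical lemmas, with their proofs. The theorem is
proved in section 3. None of the results quoted above is used.

\section{The Lie group $\psl$ and the Euler class}

\subsection{Elements and subgroups of $\psl$}{\ }

We represent elements of $\psl$ by matrices of $\SL$. A matrix $M$ is
\emph{elliptic} if $|\tr M|<2$. The set
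\[
T=\{2\cos(\pi r) : r\in\mathbb Q,\ 0<r<1\}
\]
is dense in $(-2,2)$ and contains $0$. A matrix with trace $2\cos(\pi r)\in T$
has the distinct eigenvalues $\exp(\pm i\pi r)$, so it represents a non-trivial
element of finite order of $\psl$.

\begin{lem}\label{dense}
A non-solvable subgroup $G$ of $\psl$ is discrete or dense.
\end{lem}

\begin{proof}
A closed subgroup of a Lie group is a Lie subgroup. Let
$\mathfrak h\subset\mathfrak{sl}(2,\dR)$ be the Lie algebra of the closure of
$G$; it is invariant under conjugation by $G$. If $\dim\mathfrak h=0$ then $G$
is discrete, and if $\dim\mathfrak h=3$ then $G$ is dense, as $\psl$ is
connected. Otherwise $\mathfrak h$, or its orthogonal for the non-degenerate
form $\tr(XX')$, is a $G$-invariant line $\dR Z$. Then $G$ permutes the one or
two eigenlines of $Z$ in $\dC^2$. So a subgroup of index at most $2$ is
triangular over $\dC$, and $G$ is solvable.
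\end{proof}

\subsection{Faithful representations}{\ }

We use two properties of $\Gamma_g$. It is torsion-free, and its subgroup
$\langle a_1,b_1\rangle$ is not solvable. For the second, send $a_1,b_2$ to
$u$, send $b_1,a_2$ to $v$, and send the other generators to $1$. This maps
$\langle a_1,b_1\rangle$ onto the free group on $u$ and $v$.

The Euler class $e(\rho)$ is the Euler number of the flat bundle over
$\Sigma_g$ with fiber the circle $\partial\dH^2$ and holonomy $\rho$. Homotopic
bundles are isomorphic, so $e$ is constant along paths in $R_g$.

\begin{lem}\label{euler}
If $\rho\in R_g$ is faithful and has discrete image, then $|e(\rho)|=2g-2$.
\end{lem}

\begin{proof}
The group $G=\rho(\Gamma_g)$ is discrete and torsion-free, so
$S=G\backslash\dH^2$ is an oriented aspherical surface, and $\rho$ is induced
by a homotopy equivalence $f:\Sigma_g\to S$. Thus $S$ is closed,
$\chi(S)=2-2g$ and $\deg f=\pm1$. The flat bundle of $\rho$ is the pull-back by
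$f$ of $G\backslash(\dH^2\times\partial\dH^2)$. The latter is the unit tangent
bundle of $S$, since a unit vector of $\dH^2$ is determined by its base point
and the endpoint of its geodesic ray. Its Euler number is $\pm\chi(S)$ by the
Poincar\'e--Hopf theorem.
\end{proof}

\section{Non-injective representations}

Let $\rho\in e^{-1}(k)$, with $|k|<2g-2$. In proving theorem \ref{main} we may
assume that $\rho$ is faithful. By lemmas \ref{dense} and \ref{euler}, its image
is then dense in $\psl$. This image is torsion-free, so none of its elements has
trace $0$.

Choose matrices representing the images of the generators, and call $A$ and $B$
those for $a_1$ and $b_1$. Set
\[
X=A-\tfrac12(\tr A)I,\qquad B_t=B\exp(tX)\quad(t\in\dR).
\]
The matrix $X$ is traceless and commutes with $A$, so $B_t\in\SL$ and
$[A,B_t]=[A,B]$. Replacing $B$ by $B_t$, and keeping the other generators
unchanged, therefore defines a path $\rho_t$ in $e^{-1}(k)$ with $\rho_0=\rho$.
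As $\Gamma_g$ is torsion-free, theorem \ref{main} follows from the next
statement.

\begin{prop}\label{torsion}
For every $\varepsilon>0$ there is $t\in(-\varepsilon,\varepsilon)$ such that
$\rho_t(\Gamma_g)$ contains a non-trivial element of finite order.
\end{prop}

We deduce it from two lemmas, which are proved afterwards.

\subsection{Proof of proposition \ref{torsion}}

\begin{lem}\label{moves}
The function $t\mapsto\tr B_t$ is not constant on any neighborhood of $0$.
\end{lem}

\begin{lem}\label{three}
There is $y\in\Gamma_g$ such that $\rho(y)$, $\rho(b_1y)$ and $\rho(b_1y^{-1})$
are elliptic.
\end{lem}

Write $y$ as a word in the generators. Evaluating this word on the chosen
matrices, with $B_t$ in place of $B$, gives a continuous path $Y_t$ in $\SL$
representing $\rho_t(y)$. Consider the three continuous functions
\[
\tr Y_t,\qquad \tr(B_tY_t),\qquad \tr(B_tY_t^{-1}).
\]
If all three were constant on $(-\varepsilon,\varepsilon)$, then, since
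$\tr Y_0\neq0$, identity \eqref{identity} would make $\tr B_t$ constant there
too, against lemma \ref{moves}. So one of them is not constant on
$(-\varepsilon,\varepsilon)$. Its value at $t=0$ lies in $(-2,2)$ by lemma
\ref{three}. By the intermediate value theorem it takes a value in $T$ at some
$t\in(-\varepsilon,\varepsilon)$. The corresponding element of
$\rho_t(\Gamma_g)$ is non-trivial and of finite order. \qed

\subsection{Proof of lemma \ref{moves}}{\ }

Since $X^2=-(\det X)I$, the first two derivatives of $\tr B_t$ at $0$ are
\[
\tr(BX)\qquad\text{and}\qquad-\det X\cdot\tr B.
\]
Suppose that both vanish. As $\tr B\neq0$, we get $\det X=0$. Also $X\neq0$,
because $\rho(a_1)\neq1$. So in a suitable basis of $\dR^2$ we have
$X=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$, and
$\tr(BX)=0$ says that the lower left entry of $B$ is zero. Then $A$ and $B$ are
both upper triangular. This is impossible, since $\rho$ is faithful and
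$\langle a_1,b_1\rangle$ is not solvable. \qed

\subsection{Proof of lemma \ref{three}}{\ }

The set of $Y\in\psl$ such that $Y$, $BY$ and $BY^{-1}$ are elliptic is open.
As $\rho(\Gamma_g)$ is dense, it is enough to show that this set is not empty.
If $B$ is elliptic, take for $Y$ a rotation of small non-zero angle. Otherwise
$B$ has real eigenvalues, and in a suitable basis of $\dR^2$
\[
B=\begin{pmatrix}\lambda&s\\0&\lambda^{-1}\end{pmatrix},\qquad |s|<2,
\]
the bound on $s$ being obtained by rescaling a basis vector. Take
$Y=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. The traces of
$Y$, $BY$ and $BY^{-1}$ are then $0$, $s$ and $-s$. \qed

\medskip

This completes the proof of theorem \ref{main}.

\begin{ps}
The proof gives slightly more than the theorem. The approximating
representations agree with $\rho$ on every generator except $b_1$. Moreover,
$\rho_t$ is non-faithful for a dense set of $t\in\dR$: whenever $\rho_{t_0}$ is
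faithful, proposition \ref{torsion} applies to it, and the associated path is
$t\mapsto\rho_{t_0+t}$.
\end{ps}

\end{document}
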